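\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dev}{\operatorname{Dev}}
\newcommand{\vol}{\operatorname{vol}}

\title{Translation Surfaces with Topological Weak Mixing\\ in All but Countably Many Directions}
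\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider eigenvalues of linear flows on translation surfaces in the hyperelliptic components of genus $g$.
Using an induction that acts by local moves on a tree, we prove that the surfaces whose vertical flow has no saddle connection, but has a non-constant continuous eigenfunction, form a set whose Hausdorff codimension grows linearly with $g$.
Consequently, if $g$ is large, almost every surface is topologically weakly mixing in \emph{every} direction without saddle connections.
It is also weakly mixing in every linearly recurrent direction.
\end{abstract}

\section{Introduction}

For $\lambda \in \R_+^d$, cut $[0,\lambda_1+\dots+\lambda_d)$ into consecutive half-open intervals $I_1,\dots,I_d$ of lengths $\lambda_1,\dots,\lambda_d$. The symmetric interval exchange transformation (IET) reverses their order:
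$$
T_\lambda(y) = y - \sum_{j<i}\lambda_j + \sum_{j>i}\lambda_j, \qquad y \in I_i .
$$
Suspensions of these maps give the translation surfaces in the hyperelliptic components $\cH^{hyp}(2g-2)$, for $d=2g$, and $\cH^{hyp}(g-1,g-1)$, for $d=2g+1$, see \cite{KZ03}.

A translation surface carries a linear flow in each direction. This flow is minimal if the direction has no saddle connection \cite{Ke75}, so with only countably many exceptions, and it is never mixing \cite{Ka80}. It is called (topologically) weakly mixing if all its measurable (continuous) eigenfunctions are constant.

In genus at least two, both properties are typical. Topological weak mixing was obtained by Nogueira \& Rudolph \cite{NR97} (IETs) and Lucien \cite{Lu98} (flows), and weak mixing by Avila \& Forni \cite{AF07}.
Arana-Herrera, Chaika \& Forni \cite{ACF} proved weak mixing in almost every direction on each surface without an affine map onto a circle.
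The exceptional surfaces have positive Hausdorff codimension by Avila \& Leguil \cite{AL18}, and for IETs with a permutation of type W the codimension is at least $\frac12$ by Al-Saqban et al.\ \cite{A+21}.

Can the exceptional directions be countable, as they are for minimality?
Avila \& Delecroix \cite{AD16} raised this possibility for billiards in regular polygons.
They showed that it fails for the pentagon, and for every non-arithmetic Veech surface whose Veech group has a Salem element: there even the directions with a non-constant \emph{continuous} eigenfunction have positive Hausdorff dimension.
Further exceptional directions are given in \cite{ABHH}.
On typical surfaces, measure-theoretic weak mixing has uncountably many exceptions because ergodicity already does, see \cite{MS91,CM20}.
This obstruction doesn't apply to topological weak mixing, but to our knowledge it has remained open whether there is any translation surface for which topological weak mixing has only countably many exceptions.

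We prove that for all sufficiently large $g$, almost every surface in either hyperelliptic component is topologically weakly mixing in every direction without saddle connections (Theorem~\ref{thm:main}).
The reason is that continuous eigenvalues occur only on a set of Hausdorff codimension at least $2\kappa g-2$, for an absolute constant $\kappa>0$. Such a set is too small to be met by a typical circle of directions.
Avila \& Forni \cite[Appendix A]{AF07} obtained codimension $g-1$ in the roof function for \emph{almost every} base IET. Here the exceptional IETs have to be included, since these are the ones that occur in exceptional directions.
Our argument is restricted to the hyperelliptic components, and we don't compute the genus from which it applies. The question for regular polygons with many sides remains open.

In Section~\ref{sec:ren} we set up the induction and show that it visits certain well-balanced states at a rate proportional to $d$, outside a set of very small measure.
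Section~\ref{sec:WM} turns this into weak mixing.
At each such state one can insert two non-commuting twists (Section~\ref{sec:twists}), and averaging over these insertions shows that few step functions have bounded Birkhoff sums (Section~\ref{sec:volume}).
Section~\ref{sec:dev} converts this into a dimension estimate.
Continuous eigenvalues, and the minimality of flows on translation prisms, are treated in Section~\ref{sec:cont}.
Section~\ref{sec:meas} excludes measurable eigenvalues in all linearly recurrent directions.
One technical estimate is postponed to Section~\ref{sec:prooflem}.

Throughout, $d \geq 4$. Constants $C, C_i, c_i$ are positive and absolute; in particular they don't depend on $d$. Constants $C_d$ may depend on $d$, and ``$L$ large'' means large in terms of $d$.

\section{Renormalization}\label{sec:ren}

We use a two-sided form of Rauzy induction \cite{Ra79} on several intervals. Related inductions for symmetric IETs are due to Ferenczi \& Zamboni \cite{FZ10}, see also Delecroix \& Ulcigrai \cite{DU15}.

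\subsection{Tree exchanges}

Take a tree with $d$ edges, a linear order on the edges at each vertex, and a \emph{width} $x_e>0$ for each edge $e$.
To a vertex $z$ we attach an interval $J_z$ of length $\sum_{e \ni z} x_e$, partitioned in two ways into intervals of lengths $x_e$.
The \emph{departure} intervals appear in the order given at $z$, and the \emph{arrival} intervals in the opposite order.
The \emph{tree exchange} is the map of $\bigsqcup_z J_z$ that translates the departure interval of $e$ at either end of $e$ onto the arrival interval of $e$ at the other end.

If $z$ is not a leaf, we can \emph{compare} the first and the last edge at $z$. The wider one wins, and its width is reduced by the width of the loser.
The loser is detached from $z$ and attached to the other end of the winner. There it comes immediately after the winner if the winner was first at $z$, and immediately before the winner otherwise. The result is again a tree.

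\begin{lemma}\label{lem:induce}
The tree exchange after a comparison is the first return map of the previous one to the set obtained by cutting the width of the loser off both ends of $J_z$.
The return paths of the loser pass once through the old loser and once through the old winner, and they cover the removed set. All other return times are $1$.
\end{lemma}

\begin{proof}
Let $e$ be first and $f$ last at $z$, with other ends $z'$ and $z''$. By symmetry, assume $x_e>x_f$.
The piece removed on the left is the arrival interval of $f$, which is the left part of the departure interval of $e$. So points coming from $z''$ continue to the left part of the arrival interval of $e$ at $z'$.
The piece removed on the right is the departure interval of $f$, which is the right part of the arrival interval of $e$. So the right part of the departure interval of $e$ at $z'$ continues to $z''$.
Thus at $z'$ the departure interval of $e$ splits in the order $(e,f)$ and its arrival interval in the order $(f,e)$, as required.
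\end{proof}

Start from a tree exchange $F_x$ with width vector $x \in \R_+^d$ and make some comparisons.
For each current edge $e$, let $\gamma_e \in \Z^d$ count the original edges along a return path of $e$; both directions give the same count. The return time $H_e = |\gamma_e|_1$ is the \emph{weight} of $e$.
A comparison adds the winner's vector $\gamma$, and hence its weight, to that of the loser.
The $\gamma_e$ therefore form a basis of $\Z^d$, in which the current widths are the coordinates of $x$.

Let $\bP$ be the probability measure $e^{-|x|_1}dx$ on $\R^d_+$.
Given the outcomes so far, the current widths are independent exponential variables with rates $H_e$. As in \cite{Ker85, AGY06}, it follows that
\begin{equation}\label{eq:lose}
\bP(e \text{ loses against } f \mid \text{past}) = \frac{H_e}{H_e+H_f}.
\end{equation}
So a sequence of outcomes that changes the weights from $H$ to $H'$ has conditional probability
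\begin{equation}\label{eq:prob}
\prod\nolimits_e H_e/H'_e.
\end{equation}

\subsection{Moves on a path}

Consider a path with edges in positions $1,\dots,d$ and a \emph{pointer} $p \in \{1,\dots,d-1\}$.
The vertex between positions $k$ and $k+1$ has order $(k,k+1)$, except that for $k=p$ it has order $(p+1,p)$.
The edges in positions $p$ and $p+1$ form the \emph{pair}, and each is the \emph{partner} of the other.
A \emph{state} consists of $p$ and the weights $H_1,\dots,H_d$, indexed by position. We put $H_0=H_{d+1}=\infty$.
From now on $F_x$ is the tree exchange of the path with $p=1$, and the initial weights are $1$.

A \emph{move} starts by comparing the pair; the winner $e$ is called the \emph{mover}.
Suppose it is the edge $p+1$. Then one end of $e$ becomes a leaf and the other end gets the order $(e,p,p+2)$.
We continue to compare at the non-leaf end of $e$.
If $e$ loses at a vertex with order $(e,f,k)$, it \emph{passes} the edge $k$: it leaves the order $(f,k)$ behind, and the next vertex gets the order $(e,k,k+1)$.
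The move ends when $e$ wins at a vertex with order $(e,f,q+1)$, leaving the orders $(e,f)$ and $(e,q+1)$, or when no edge is left on the right, in which case $q=d$.
Now we have a path again, with the mover in position $q$ and pointer $q-1$.

We denote this \emph{right move} by $r_q$, $p<q\leq d$. With $M = H_{p+1}+\dots+H_q$, it acts by
\begin{equation}\label{eq:move}
(H_p, H_{p+1},\dots,H_q,H_{q+1}) \mapsto (H_p+H_{p+1},\, H_{p+2},\dots,H_q,\, M,\, H_{q+1}+M),
\end{equation}
and by the same linear rule on the vectors $\gamma_k$.
The \emph{left moves} $\ell_q$, $1 \leq q \leq p$, are the mirror images; they end with the mover in position $q$ and pointer $q$.
Moves that pass no edge keep the pointer fixed. They are called \emph{twists} and written as $r = r_{p+1}$ and $\ell = \ell_p$.

Almost every $x$ determines an infinite word of moves, so $\bP$ is also a measure on such words.
Let $\cG$ be the event that all weights tend to infinity, and let $\cD = \{x : x_2>x_3>\dots>x_d\}$.

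\begin{lemma}\label{lem:tower}
For $x \in \cD$, the map $F_x$ is a tower over $T_\lambda$, where
$\lambda = (x_2-x_3,\dots,x_{d-1}-x_d,x_d,x_1)$.
The return path over $I_i$ has count twice the $i$-th row of the unimodular matrix $G$ with rows
$e_2,\ e_2+e_3,\ \dots,\ e_2+\dots+e_d,\ e_1$.
Moreover, $\bP(\cD \setminus \cG)=0$.
\end{lemma}

\begin{proof}
Comparing the edges $2$ and $3$, then $3$ and $4$, and so on, gives a star with order $(2,3,\dots,d,1)$ at its centre, widths $\lambda$ and vectors $\gamma_e$ equal to the rows of $G$. The return map to the centre is $T_\lambda$. This proves the first two statements. In particular, $F_x$ is minimal for almost every $x \in \cD$, by \cite{Ke75}.

Now perform the moves. At any time, the probability that a given edge has weight $\leq t$ and width $\leq \delta$ is at most $t\delta$.
Hence, almost surely, an edge whose weight stays bounded has a width that stays away from $0$.
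In that case some $J_z$ decreases to a non-degenerate interval. By minimality, all return times then stay bounded, which is absurd because each move increases a weight.
\end{proof}

\subsection{Ready states}

Fix a large real number $L$. The constant $B$ in the next definition is chosen in Proposition~\ref{prop:ready}.

\begin{definition}\label{def:ready}
A state is \emph{ready} if it, or its mirror image, satisfies the following with $v=H_{p+1}$:
\begin{itemize}
\item[(R1)] $v \leq BL^2$, \ $H_p \leq 2v$ \ and \ $H_{p+2} \geq v$;
\item[(R2)] $H_{p-1}+H_p \geq v/B$;
\item[(R3)] there is $1 \leq q \leq p$ with $H_{q-1} \geq v/B$ such that either $q=p$, or $H_q \geq v/B$ and $H_q+\dots+H_{p-1} \leq Bv$.
\end{itemize}
\end{definition}

To count ready states we group the moves.
In a given state, let $u \leq v$ be the weights of the pair, where the left edge counts as the lighter one in case of a tie.
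Let $a$ be the weight of the other neighbour of the lighter edge, and put
$$
\mu = u+\min\{a,v\}, \qquad
\Psi = \sum_{k=0}^{d} \log\min\{H_k+H_{k+1},L\} + 3\log\min\{\mu,L^2\}.
$$
A \emph{block} is a maximal, possibly empty, run of twists by the lighter edge, followed by one more move. Almost every word splits into consecutive blocks.
For a block, let $Z$ be the final weight of its last mover, let $\mu'$ and $\Psi'$ refer to its final state, and put
$$
R = \frac{2Z}{\mu}, \qquad D = \max\Big\{1, \frac{\min\{Z,L^2\}}{\mu'}\Big\}, \qquad \theta = \frac1{26}.
$$

\begin{lemma}\label{lem:block}
For a block starting in any state, the following hold.
\begin{itemize}
\item[(i)] $R \geq 1$ and $\mu' \leq 3Z$. The weight of the edge of the initial pair that is not the last mover grows by at most $Z$.
\item[(ii)] $\bE\big[(RDe^{\Psi'-\Psi})^\theta\big] \leq e^{C_1}$.
\item[(iii)] If $\mu>L^2$, then $\bE\big[e^{\theta(\Psi'-\Psi)}\big] \leq 1+4dL^{3/2}/\mu$.
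\end{itemize}
\end{lemma}

We prove this in Section~\ref{sec:prooflem}. The point is that $C_1$ doesn't depend on $d$, whereas $\Psi$ has to grow by about $d \log L$ in total.

\begin{lemma}\label{lem:count}
For $t \geq 1$, at most $d^2(1+\log_2 t)$ blocks start with $u \leq t$.
\end{lemma}

\begin{proof}
A block at least doubles the weight of the lighter edge, unless this edge is the last mover and $Z<2u$.
In the latter case the new lighter edge is the last edge passed, of weight at most $Z-u<u$.
Weights never decrease, so along consecutive non-doubling blocks the lighter edges are distinct.
Hence, among $d$ consecutive blocks of which the first starts with $u \leq t$, one doubles a weight that is at most $t$.
Each edge can be doubled in this way at most $1+\log_2 t$ times.
\end{proof}

\begin{prop}\label{prop:ready}
There are absolute constants $B$ and $c_1$ such that for large $L$,
$$
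\bP(\cG \cap \{\text{fewer than $c_1 d\log L$ blocks end in a ready state}\}) \leq L^{-c_1d}.
$$
\end{prop}

\begin{proof}
\textbf{Most blocks are regular.}
Let $\mu_k,\Psi_k$ be the values after block $k$, and $Z_k,R_k,D_k$ the quantities of that block.
Call block $k$ \emph{low} if $\mu_{k-1} \leq L^2$, and \emph{counted} if it or one of its two predecessors is low. Both are known at the start of the block. Put
$$
\xi_k = \begin{cases} \theta\log(R_kD_k)-C_1 & \text{if block $k$ is counted,}\\
-4dL^{3/2}/\mu_{k-1} & \text{otherwise.}\end{cases}
$$
By Lemma~\ref{lem:block}, $\exp(\theta(\Psi_k-\Psi_0)+\xi_1+\dots+\xi_k)$ is a positive supermartingale. It stays below $L^{\theta d/4}$ outside an event of probability at most $L^{-\theta d/4}$.
Consider a word in $\cG$ for which it does, and let $Q$ be the number of its low blocks.

Since $\mu \geq u$, Lemma~\ref{lem:count} shows that $Q$ is finite. Summing over dyadic ranges of $u$, it also shows that $\sum|\xi_k|$ over the uncounted blocks is at most $C_dL^{-1/2}\log L \leq 1$.
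Furthermore, $\Psi_k-\Psi_0 \geq (d-1)\log(L/2)$ for large $k$. Since $d \geq 4$, we obtain
\begin{equation}\label{eq:Q}
\frac d4\log L + \sum_{k \text{ counted}}\log(R_kD_k) \leq C_2Q, \qquad C_2=3C_1/\theta .
\end{equation}
Put $A=e^{6C_2}$. By \eqref{eq:Q}, at most $Q/6$ counted blocks have $RD>A$.
So for at least $Q/2$ low blocks $k$ we have $R_j,D_j \leq A$ for $j=k,k+1,k+2$.
For such $k$, Lemma~\ref{lem:block}(i) shows that these three $Z_j$ and three $\mu_j$ are all within a factor $(2A)^3$ of $\mu_{k-1} \leq L^2$.
We claim that block $k+1$ or block $k+2$ ends in a ready state, with $B=3(2A)^6$. This gives at least $Q/4 \geq d\log L/(16C_2)$ such blocks, which proves the proposition.

\textbf{Regular blocks give ready states.}
At the end of any block $j$, the last mover has weight $Z_j$, its partner has weight at most $2Z_j$, and its other neighbour has weight at least $Z_j$. So (R1) holds with $v=Z_j$ for $j=k+1,k+2$.

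Suppose first that the last move of block $j \in \{k+1,k+2\}$ is not a twist; say it goes to the right.
Then the new partner is the lighter edge, and $H_{p-1}+H_p \geq \mu_j$ gives (R2).
Let $e$ be the last mover of block $j-1$ and $e'$ its neighbour outside the pair at that time. Both have weight at least $Z_{j-1}$.

If $e$ was the left edge of the pair, then after block $j$ the edges $e'$, $e$ are followed by the passed edges and the mover. By Lemma~\ref{lem:block}(i), $e$ and the passed edges have total weight at most $Z_{j-1}+2Z_j$. So (R3) holds with $q$ the position of $e$.
If $e$ was the right edge, then it is the mover again, and $e'$ is the first edge it passes. The old partner of $e$ gains at least $Z_{j-1}$ and ends up directly to the left of $e'$. So (R3) holds with $q$ the position of $e'$.

Suppose next that blocks $k+1$ and $k+2$ both end with a twist.
The last mover $e$ of block $k+1$ is then the lighter edge, so the last twist of block $k+2$ is made by the partner of $e$; say it is a right twist.
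Then $H_p \geq v$ and $H_{p-1} \geq Z_{k+1}$, so (R2) holds, and (R3) holds with $q=p$.
\end{proof}

\section{Weak mixing}\label{sec:WM}

An eigenvalue of the flow produces a step function with slowly growing Birkhoff sums over $T_\lambda$. We first show that such functions are rare, and return to eigenvalues in Section~\ref{sec:cont}.

\subsection{Non-commuting twists}\label{sec:twists}

For a real matrix $X$ with $|\det X|=1$, let $U_Xf=f\circ X$ be the corresponding unitary operator on $L^2(\R^d)$.
The use of a spectral gap in this representation to force expansion goes back to Furstenberg \cite{Fu63}.
Write $\bar X(y_1,y_2)=(y_1,y_1+y_2)$ and $\bar Y(y_1,y_2)=(y_1+y_2,y_2)$.

\begin{lemma}\label{lem:gap}
There is an absolute constant $\rho<1$ with the following property. If $|\det X|=|\det Y|=1$ and there is a linear surjection $\phi:\R^d\to\R^2$ with $\phi X=\bar X\phi$ and $\phi Y=\bar Y\phi$, then
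$\|(I+U_X)(I+U_Y)\| \leq 4\rho$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$ and $\delta=\max\{\|U_Xf-f\|,\|U_Yf-f\|\}$.
The probability measure $m(E)=\int_{\phi^{-1}E}|f|^2$ on $\R^2$ gives no mass to lines, and $m(E)$ changes by at most $2\delta$ if we apply $\bar X^{\pm1}$ or $\bar Y^{\pm1}$ to $E$.
Up to a line, $E_+=\{y_1y_2>0\}$ is the disjoint union of $\bar XE_+$ and $\bar YE_+$. Hence $m(E_+) \leq 4\delta$.
Using the inverses, we get the same bound for $\{y_1y_2<0\}$. Therefore $\delta \geq \frac18$.

If the lemma failed, there would be a sequence of choices of $d,X,Y,f$ with $\|(I+U_X)(I+U_Y)f\| \to 4$. By the parallelogram law, first $\|U_Yf-f\|\to0$ and then $\|U_Xf-f\|\to 0$, a contradiction.
\end{proof}

Fix an integer $s \geq 2$ such that
$$
\rho_1 := \rho\,(1+1/s)^{20}<1 .
$$
For each ready state, fix an orientation and an index $q$ as in Definition~\ref{def:ready}. We describe the unmirrored case. The \emph{patterns} of this state are the words
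\begin{equation}\label{eq:pattern}
\ell^{\,m}\; r^{\,s+i}\; \ell_q\; \ell^{\,s+j}\; r_t, \qquad
0 \leq m \leq \frac{\min\{H_{p-1},v\}}{H_p}, \quad i,j\in\{0,1\}, \quad q<t\leq d,
\end{equation}
read from left to right. No pattern is a prefix of another one.
A pattern is \emph{plain} if $i=j=0$. The four patterns with the same $m$ and $t$ are its \emph{variants}, and they end with the same pointer.

\begin{lemma}\label{lem:pattern}
Start in a ready state.
\begin{itemize}
\item[(i)] With probability at least $c_2$, the next moves form a pattern.
\item[(ii)] Before the last move of a plain pattern, the weights in positions $q,\dots,p+1$ are at most $CL^2$.
\item[(iii)] Each variant of a plain pattern has at least $(1+1/s)^{-20}$ times its probability.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u=H_p$. The run $\ell^m$ changes only $H_{p-1}$ and $H_{p+1}$. It at most doubles them and adds at most $v$, so it has probability at least $\frac14$.
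By (R1) and (R3), the weights in positions $q,\dots,p+1$ then sum to at most $(B+5)v$. So they stay below $Cv$ during the $2s+1$ moves $r^s\ell_q\ell^s$, which proves (ii).

These moves change the weight of the edge that started in position $p$ from $u$ to a value between $v$ and $Cv$.
They add at most $Cv$ to at most four other edges, each of which has weight at least $v/B$ by (R1) and (R3).
So by \eqref{eq:prob} they have probability at least $u/(Cv)$. By \eqref{eq:lose}, some right move follows with probability at least $1/C$.
By (R2), the number of values of $m$ is at least $(u+\min\{H_{p-1},v\})/(2u) \geq v/(2Bu)$. This proves (i).

The matrix of a twist is $I+E$ with $E \geq 0$ and $E^2=0$. So replacing a run of length $s$ by one of length $s+1$ multiplies each later weight by at most $1+1/s$.
At most $10$ edges change their weight after the run $\ell^m$, so (iii) follows from \eqref{eq:prob}.
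\end{proof}

We scan a word of moves as follows. At the first ready state we begin an \emph{attempt}. It ends in a \emph{success} when the moves read form a pattern of that state, and in a failure when they are no longer a prefix of a pattern.
The next attempt begins at the first ready state from that moment on.
Let $N$ be the total number of successes. The next estimate is in the spirit of Kesten's pattern theorem \cite{Kes63}.

\begin{corollary}\label{cor:N}
For large $L$ we have $\bP(\cG\cap\{N<c_3d\log L\}) \leq 2L^{-c_3d}$.
\end{corollary}

\begin{proof}
An attempt consists of a run of equal twists and at most $2s+4$ further moves. After the first twist of the run, the mover is the lighter edge, so no later twist of the run ends a block.
Hence an attempt contains at most $2s+6$ ends of blocks.
By Proposition~\ref{prop:ready}, on $\cG$ and outside an event of probability $L^{-c_1d}$, there are at least $k_0=\lceil c_1d\log L/(2s+6)\rceil$ attempts.
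Each succeeds with conditional probability at least $c_2$. By Chernoff's bound, the probability that there are $k_0$ attempts but fewer than $c_2k_0/2$ successes is at most $e^{-c_2k_0/8}$.
\end{proof}

\subsection{The volume estimate}\label{sec:volume}

Let $K_n(x)$ be the set of $w\in\R^d$ such that $|\gamma\cdot w| \leq 1$ whenever $\gamma$ counts the edges along an orbit segment of $F_x$ of length at most $n$. It is contained in the cube $\Box=[-1,1]^d$.

\begin{prop}\label{prop:volume}
There is an absolute constant $\kappa \in (0,1)$ such that
$\bE[1_{\cG}\vol K_n(x)] \leq C_d\,n^{-6\kappa d}$ for all $n \geq 1$.
\end{prop}

\begin{proof}
We may assume that $L=n^{1/6}$ is large. Put $N_0=\lceil \frac14c_3d\log L\rceil$.

\textbf{Reduction to plain patterns.}
Let $\cR$ be the set of finite words that end with their $N_0$-th success, and $\cF$ the set of infinite words with fewer than $N_0$ successes, where in both cases all successes are required to be plain.
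For such a word $\omega$ and $\eps\in(\{0,1\}^2)^{N_0}$, let $\omega^\eps$ be obtained by replacing the $k$-th successful pattern of $\omega$ by its variant $\eps_k$, for every $k$.
Each infinite word either begins with some $\omega^\eps$, $\omega\in\cR$, or equals some $\omega^\eps$, $\omega\in\cF$.
Indeed, make its first success plain, scan the new word and make its second success plain, and continue like this at most $N_0$ times.

Regard a move as a sequence of additions, one for each comparison, followed by a permutation of positions.
As an exception, regard each run $r^{s+i}$ or $\ell^{s+j}$ in the replaced patterns as adding a multiple of the mover to each of its neighbours.
Then the additions along $\omega$ and $\omega^\eps$ correspond one to one. At corresponding times, every edge satisfies
\begin{equation}\label{eq:square}
H_e(\omega) \leq H_e(\omega^\eps) \leq H_e(\omega)^2 .
\end{equation}
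This follows by induction, because $y^2+z^2 \leq (y+z)^2$ and $y^2+(s+1)z^2 \leq (y+sz)^2$ for $y,z \geq 0$.

By \eqref{eq:prob} and \eqref{eq:square}, passing from $\omega$ to $\omega^\eps$ doesn't increase the measure of a cylinder that ends outside an attempt. Every cylinder is a finite disjoint union of such cylinders, so outer measure doesn't increase either.
Also $\omega^\eps\in\cG$ implies $\omega\in\cG$, by \eqref{eq:square}.
By Corollary~\ref{cor:N}, the words in $\cG$ of the form $\omega^\eps$ with $\omega\in\cF$ therefore have measure at most
\begin{equation}\label{eq:few}
4^{N_0}\,\bP(\cF\cap\cG) \leq 8L^{-c_3d/2}.
\end{equation}
By Lemma~\ref{lem:pattern}(iii), in each attempt the probability of a plain success is at most $\frac14(1+1/s)^{20}$ times the probability of a success. By induction on the number of successes,
\begin{equation}\label{eq:plain}
\sum_{\omega\in\cR}\bP(\omega) \leq \big(\tfrac14(1+1/s)^{20}\big)^{N_0}.
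\end{equation}

\textbf{Truncated matrices.}
Fix $\omega\in\cR$. Discard every addition after which the receiving edge has weight more than $L^3$ along $\omega$, and discard the corresponding additions along $\omega^\eps$.
Let $\Gamma_\eps\in GL_d(\Z)$ be the product of the remaining additions and the permutations of $\omega^\eps$.
If an addition is kept, then so were all earlier additions to the two edges involved.
Hence each row of $\Gamma_\eps$ is a vector $\gamma_e$ that occurs at some time along $\omega^\eps$, and its weight is at most $L^6=n$ by \eqref{eq:square}.
For $x$ in the cylinder of $\omega^\eps$ it follows that
\begin{equation}\label{eq:coef}
\vol K_n(x) \leq \vol(\Box\cap\Gamma_\eps^{-1}\Box) = \langle U_{\Gamma_\eps}1_\Box,1_\Box\rangle .
\end{equation}

\textbf{Averaging.}
In the $k$-th pattern, the moves $r^{s+i}\ell_q\ell^{s+j}$ contribute to $\Gamma_\eps$ a factor
$$
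(X')^{s+j}\,W\,X^{s+i} = (X')^sW\cdot Y^jX^i\cdot X^s, \qquad Y=W^{-1}X'W,
$$
where $X$, $W$, $X'$ are the truncated matrices of $r$, $\ell_q$, $\ell$. These don't depend on $\eps$.
By Lemma~\ref{lem:pattern}(ii), none of their additions to positions $q,\dots,p+1$ is discarded.
Put
$$
\phi_1(w)=w_{p+1}, \qquad \phi_2(w)=w_q+\dots+w_p .
$$
On these positions, $X$ only adds $w_{p+1}$ to $w_p$, so $\phi X=\bar X\phi$.
By the mirror image of \eqref{eq:move}, the vector $w'=Ww$ satisfies
$$
w'_q=\phi_2(w), \qquad w'_{q+1}+\dots+w'_{p+1}=\phi_1(w)+\phi_2(w).
$$
On the same positions, $X'$ only adds $w'_q$ to $w'_{q+1}$, so $\phi Y=\bar Y\phi$.

Thus $\sum_\eps U_{\Gamma_\eps}$ is a product of unitary operators and $N_0$ operators $(I+U_X)(I+U_Y)$ to which Lemma~\ref{lem:gap} applies. Its norm is at most $(4\rho)^{N_0}$.
Combining this with $\bP(\omega^\eps) \leq \bP(\omega)$ and \eqref{eq:few}--\eqref{eq:coef}, we find
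$$
\bE[1_\cG\vol K_n(x)] \leq 2^d\big(8L^{-c_3d/2}+\rho_1^{N_0}\big).
$$
Since $N_0 \geq \frac14c_3d\log L$ and $L=n^{1/6}$, this proves the proposition.
\end{proof}

\subsection{Growth of Birkhoff sums}\label{sec:dev}

Let $\cL_n(\lambda)$ be the set of itineraries of length $n$ of $T_\lambda$. For $w\in\R^d$ and a word $\bu=u_1\cdots u_m$, write $w(\bu)=w_{u_1}+\dots+w_{u_m}$, and put
$$
\Dev_n(\lambda,w)=\max\{|w(\bu)| : \bu\in\cL_m(\lambda),\ m\leq n\}.
$$
We call $\lambda$ \emph{Keane} if the discontinuities of $T_\lambda$ have infinite and disjoint orbits. Then $T_\lambda$ is minimal \cite{Ke75} and $\#\cL_n(\lambda)=(d-1)n+1$, which is the largest possible value for any $\lambda$.

\begin{thm}\label{thm:dev}
Let $\cE_d$ be the set of $(\lambda,w)\in\R_+^d\times\R^d$ such that $\lambda$ is Keane and $\Dev_n(\lambda,w) \leq n^\kappa$ for infinitely many $n$. Then $\dim_H\cE_d \leq (2-\kappa)d$.
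\end{thm}

To pass from volume to dimension we need one more lemma. Let $\Delta$ be the open unit simplex in $\R^d_+$. For a Keane $\lambda\in\Delta$, call $\{\lambda'\in\Delta:\cL_n(\lambda')=\cL_n(\lambda)\}$ its \emph{$n$-cell}.

\begin{lemma}\label{lem:cell}
For $n \geq 2$, every $n$-cell is convex and contains a ball of $\Delta$ of radius $n^{-3}/C_d$.
\end{lemma}

\begin{proof}
Call a positive probability vector $m$ on $\cL_n(\lambda)$ a circulation if $\sum_i m(\bv i)=\sum_i m(i\bv)$ for all $\bv\in\cL_{n-1}(\lambda)$. Let $\lambda(m)_i$ be the mass of the words starting with $i$.
We claim that the cell consists of the vectors $\lambda(m)$, and is therefore convex.

For $\lambda'$ in the cell, the lengths of the cylinders form a circulation $m$ with $\lambda(m)=\lambda'$.
Conversely, given $m$, let $\psi_1$ and $\psi_2$ be the increasing homeomorphisms of $[0,1)$ that map each $n$-cylinder $[\bu]$, respectively each image $T_\lambda[\bu]$, affinely onto an interval of length $m(\bu)$.
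Then $\psi_2T_\lambda\psi_1^{-1}=T_{\lambda(m)}$.
The circulation condition says that $\psi_1[\bv]=\psi_2[\bv]$ for all $(n-1)$-cylinders, and hence for all shorter ones.
So the points of $\psi_1[\bu]$ have itinerary $\bu$ under $T_{\lambda(m)}$, and the claim follows.

Let $k=\#\cL_n(\lambda) \leq dn$. By minimality, each of the $k$ edges of the Rauzy graph with vertex set $\cL_{n-1}(\lambda)$ lies on a cycle of length at most $k$.
Adding one such cycle for each edge and normalizing, we get a circulation with $m(\bu) \geq k^{-2}$ for all $\bu$.
The length of an $n$-cylinder is a $C_dn$-Lipschitz function of the length vector. So no word disappears within distance $n^{-3}/C_d$ of $\lambda(m)$. No new word can appear, because $k$ is maximal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Let $K'_n(\lambda)=\{w:\Dev_n(\lambda,w) \leq 1\}$, and let $x\in\cD$ correspond to $\lambda$ as in Lemma~\ref{lem:tower}.
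An orbit segment of $F_x$ consists of complete return paths and at most $4d$ further steps. Hence $G^{-1}K'_n(\lambda)\subset C_dK_n(x)$.
These sets don't change when $\lambda$ is rescaled, so Lemma~\ref{lem:tower} and Proposition~\ref{prop:volume} give
\begin{equation}\label{eq:int}
\int_\Delta\vol K'_n(\lambda)\,d\lambda \leq C_d\,n^{-6\kappa d}.
\end{equation}
The set $K'_n(\lambda)$ is convex, contains $[-\frac1n,\frac1n]^d$, and is constant on each $n$-cell.
Therefore
$$
\cE_{d,n}=\{(\lambda,w)\in\Delta\times\R^d:\lambda\text{ is Keane},\ \Dev_n(\lambda,w) \leq n^{3\kappa}\}
$$
is covered by finitely many disjoint convex sets, namely the products of an $n$-cell with $n^{3\kappa}K'_n(\lambda)$.
Each contains a ball of radius $n^{-3}/C_d$, and by \eqref{eq:int} their total volume is at most $C_dn^{-3\kappa d}$.

A convex set in $\R^{2d-1}$ of volume $V$ that contains a ball of radius $\delta$ can be covered by $C_dV\delta^{1-2d}$ such balls, because its $\delta$-neighbourhood has volume at most $2^{2d-1}V$.
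So $\cE_{d,n}$ is covered by $C_d(n^3)^{2d-1-\kappa d}$ balls of radius $n^{-3}$.
Every point of $\cE_d$ with $\lambda\in\Delta$ lies in $\cE_{d,2^j}$ for infinitely many $j$. Hence these points form a set of dimension at most $2d-1-\kappa d$. Rescaling $\lambda$ adds one dimension.
\end{proof}

\subsection{Continuous eigenvalues}\label{sec:cont}

Let $\cH$ be a hyperelliptic component of genus $g \geq 2$. It has real dimension $2d$, with $d \in \{2g,2g+1\}$.
We recall how its surfaces are described.
A surface without vertical saddle connections is obtained by the zippered rectangle construction from a Keane IET, and under Rauzy--Veech induction every letter wins infinitely often \cite{Yo10}.
For a surface in $\cH$, the permutation lies in the Rauzy class of the symmetric one \cite{KZ03,Bo12}.
Deleting the symmetric permutation splits this Rauzy diagram into two parts, in each of which some letter never wins \cite[Section 2.1]{AMY18}. So the induction reaches the symmetric permutation.

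Hence the surface has suspension data $(\lambda,\tau)\in\R_+^d\times\R^d$ over $T_\lambda$, with $\lambda$ Keane.
These data are local period coordinates on $\cH$. The return time of the vertical flow to the base is $h_i$ on $I_i$, where $h=h(\tau)$ is a linear map with kernel of dimension at most one.

Let $(\Omega_\lambda,\sigma)$ be the minimal two-sided subshift of itineraries of $T_\lambda$.
The special flow over $\Omega_\lambda$ with roof $h_{\omega_0}$ is a compact model of the vertical flow, and continuous eigenfunctions on the surface lift to it. We prove topological weak mixing for this model, which is the stronger statement.
An eigenfunction with eigenvalue $\nu\in\R$ corresponds to a solution of
\begin{equation}\label{eq:eigen}
f(\sigma\omega)=e^{2\pi i\nu h_{\omega_0}}f(\omega).
\end{equation}
The next lemma is well known, cf.\ \cite{Pu89}.

\begin{lemma}\label{lem:integer}
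For every continuous $\chi:\Omega_\lambda\to\Z$ there is $k\in\Z^d$ such that $\chi(\omega)-k_{\omega_0}$ has bounded Birkhoff sums.
\end{lemma}

\begin{proof}
On the interval, $\chi$ is an integer combination of the constant $1$ and functions $1_{[0,y)}$, with $y$ in the orbit of the left endpoint of some $I_i$.
If $y$ is such an endpoint, then $1_{[0,y)}$ is constant on each $I_j$.
For any $y$, so is $1_{[0,T_\lambda y)}\circ T_\lambda-1_{[0,y)}$.
By induction along the orbit, each $1_{[0,y)}$ differs from an integer function of $\omega_0$ by the coboundary of a bounded function.
\end{proof}

Let $\cN_0\subset\cH$ consist of the surfaces having suspension data $(\lambda,\tau)$ with
$$
(\lambda,\nu h(\tau)-k)\in\cE_d \quad\text{ for some } \nu\in\R\setminus\{0\} \text{ and } k\in\Z^d,
$$
and let $\cN$ be the union of all rotations of $\cN_0$.

\begin{thm}\label{thm:main}
There is an absolute constant $\kappa>0$ such that the following hold for each hyperelliptic component $\cH$ of genus $g \geq 2$.
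\begin{itemize}
\item[(i)] The surfaces in $\cH$ whose vertical flow has no saddle connection and is not topologically weakly mixing form a set of Hausdorff codimension at least $2\kappa g-2$.
\item[(ii)] The set $\cN$ has Hausdorff codimension at least $2\kappa g-3$. On each surface in $\cH\setminus\cN$, the flow in every direction without saddle connections is topologically weakly mixing.
\end{itemize}
In particular, if $g>3/(2\kappa)$, then almost every surface in $\cH$ is topologically weakly mixing in all but countably many directions.
\end{thm}

\begin{proof}
For fixed $k$, the pair $(\lambda,h)=(\lambda,(w+k)/\nu)$ is a locally Lipschitz function of $(\lambda,w)\in\cE_d$ and $\nu \neq 0$. Also, $h$ determines $\tau$ up to at most one linear parameter.
By Theorem~\ref{thm:dev}, $\dim_H\cN_0 \leq (2-\kappa)d+2$, and hence $\dim_H\cN \leq (2-\kappa)d+3$.

It remains to show that a surface as in (i) belongs to $\cN_0$.
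Let $f$ be the continuous solution of \eqref{eq:eigen} given by a non-constant eigenfunction. By minimality, $\nu\neq0$ and we may assume $|f|=1$.
Since $\Omega_\lambda$ is totally disconnected, $f=e^{2\pi i\varphi}$ for a continuous real function $\varphi$. Then
$$
\chi(\omega)=\nu h_{\omega_0}-\varphi(\sigma\omega)+\varphi(\omega)
$$
is continuous and integer-valued. With $k$ from Lemma~\ref{lem:integer}, $\Dev_n(\lambda,\nu h-k)$ is bounded, so $(\lambda,\nu h-k)\in\cE_d$.
\end{proof}

\begin{remark}
Linear growth of the codimension is best possible. If $h$ is proportional to an integer vector, then $f=1$ solves \eqref{eq:eigen} for some $\nu\neq0$, and this condition has codimension $2g-1$.
The set $\cN$ is invariant under scaling, so the last assertion of the theorem also holds for the Masur--Veech measure on surfaces of area one.
\end{remark}

The \emph{translation prism} over a surface $S$ is $S\times\R/\Z$.
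Over a minimal direction of $S$, its linear flow with speed $t\neq0$ along the circle is minimal if no non-zero integer multiple of $t$ is a continuous eigenvalue, see \cite[Theorem 1.2]{ABHH}.
Prisms over the surfaces of Avila \& Delecroix have non-minimal flows over a set of base directions of positive dimension \cite[Corollary 1.10]{ABHH}.
In contrast, Theorem~\ref{thm:main} gives a three-dimensional version of Keane's criterion.

\begin{corollary}
If $S\in\cH\setminus\cN$, then the linear flow on $S\times\R/\Z$ with velocity $(\cos\vartheta,\sin\vartheta,t)$ is minimal whenever $t\neq0$ and $S$ has no saddle connection in direction $\vartheta$.
\end{corollary}

\subsection{Measurable eigenvalues in linearly recurrent directions}\label{sec:meas}

The subshift $\Omega_\lambda$ is \emph{linearly recurrent} if every word $\bu$ recurs with gaps at most a constant times $|\bu|$.
We use the same name for a direction without saddle connections that is described, after rotation, by such a subshift.

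\begin{thm}\label{thm:LR}
On each surface in $\cH\setminus\cN$, the flow in every linearly recurrent direction is weakly mixing.
\end{thm}

The proof follows the eigenvalue criteria of Veech \cite{Ve84} and Host \cite{Ho86}, see also \cite{CDHM03}.

\begin{proof}
A return word to $\bu$ is the word read from one occurrence of $\bu$ up to the next.
By \cite{Du00}, the aperiodic linearly recurrent subshift $\Omega_\lambda$ is uniquely ergodic, and there is $K$ such that each cylinder $[\bu]$ has measure at least $1/(K|\bu|)$ and each return word to $\bu$ has length between $|\bu|/K$ and $K|\bu|$.
If the flow is not weakly mixing, then by ergodicity \eqref{eq:eigen} has a measurable solution with $|f|=1$ and $\nu\neq0$.

Let $\bu_j$ be the prefix of length $2^j$ of a fixed itinerary, and let $\bv$ be a return word to $\bu_j$.
The sets $\sigma^t[\bv\bu_j]$ with $2^{j-2} \leq t<2^{j-2}(1+1/K)$ are disjoint, and their union has measure bounded below independently of $j$ and $\bv$.
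On this union, $\omega$ and $\sigma^{|\bv|}\omega$ agree in all coordinates of modulus less than $2^{j-2}$, and $f\circ\sigma^{|\bv|}=e^{2\pi i\nu h(\bv)}f$.
Approximating $f$ in $L^2$ by functions of finitely many coordinates, we see that the distance from $\nu h(\bv)$ to the nearest integer $k(\bv)$ tends to $0$ as $j\to\infty$, uniformly in $\bv$.

Each return word to $\bu_{j+1}$ is a concatenation of at most $2K^2$ return words to $\bu_j$. So for $j$ at least some $j_0$, the integers $k(\bv)$ are additive under these concatenations.
Define $\chi=k(\bv)$ on $[\bv\bu_{j_0}]$ for each return word $\bv$ to $\bu_{j_0}$, and $\chi=0$ outside $[\bu_{j_0}]$.
Between consecutive occurrences of $\bu_j$, $j \geq j_0$, the Birkhoff sum of $\nu h_{\omega_0}-\chi(\omega)$ has modulus at most $\frac12$.
An orbit segment of length $n$ splits into $O(\log n)$ such pieces and two pieces of bounded length.
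By Lemma~\ref{lem:integer}, there is $k\in\Z^d$ with $\Dev_n(\lambda,\nu h-k)=O(\log n)$. Hence the surface belongs to $\cN$.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:block}}\label{sec:prooflem}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
By symmetry, let the lighter edge be on the left, so that the weights in positions $p-1,\dots,p+2$ are $a,u,v,b$ with $u \leq v$.
Let $k$ be the number of initial twists. They add $ku$ to $a$ and to $v$.

If the last move goes to the left, it passes an edge, so $Z \geq u+a+ku \geq \mu+ku$, and the heavier edge gains $(k+1)u \leq Z$ in total.
If it goes to the right, then $Z \geq v+ku \geq \mu/2$, and the lighter edge gains $v+ku \leq Z$.
The final partner of the mover has weight $\alpha \leq Z$ if an edge was passed, and $\alpha=u+Z \leq 2Z$ otherwise. So $\mu' \leq \alpha+Z \leq 3Z$. This proves (i).

Let $\beta$ be the weight of the edge that loses the final comparison of the last move, just before it does so. If the mover reaches the end of the path, put $\beta=\infty$. Define
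$$
S=1+\frac{ku}{a}, \qquad V=1+\frac{\mu'}{\beta}.
$$

\textbf{The change of $\Psi$.}
Call the sums $H_i+H_{i+1}$ \emph{links}, and put $\zeta(t)=\log\min\{t,L\}$. Then
$$
\zeta(t+y)-\zeta(t) \leq \log\Big(1+\frac{\min\{y,L\}}{t}\Big), \qquad
\zeta(t+y) \leq \log2+\max\{\zeta(t),\zeta(y)\}.
$$
The three central links $a+u$, $u+v$, $v+b$ are at least $\mu/2$. We follow the sum of $\zeta$ over all links through four stages.
\begin{itemize}
\item[1.] The initial twists add $ku \leq Z$ to the central links and to the link on the far side of $a$. This contributes at most $3\log(1+R)+\log S$.
\item[2.] The first comparison of the last move adds at most $Z$ to two central links. This contributes at most $2\log(1+R)$.
\item[3.] Take the mover out of the sequence. Two central links are replaced by one link not exceeding their sum. This contributes at most $\log2-\zeta(\mu/2)$.
\item[4.] Insert the mover, with weight $Z$, between $\alpha$ and $\beta$, and add $Z$ to $\beta$. There is a new link $\alpha+Z \leq 3Z$, contributing at most $\zeta(\mu/2)+\log(3R)$.
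The link $\alpha+\beta$ becomes $\beta+2Z$, and the link on the far side of $\beta$ gains $Z$. Since $\min\{Z,L\} \leq D\mu'$, each of these two contributes at most $\log(2DV)$.
\end{itemize}
Furthermore, $\min\{\mu',L^2\} \leq 3\min\{Z,L^2\}/D \leq 3R\min\{\mu,L^2\}/D$. So the last term of $\Psi$ grows by at most $3\log(3R/D)$. Altogether,
\begin{equation}\label{eq:Psi}
RDe^{\Psi'-\Psi} \leq C\,S\,R^{10}\,V^2 .
\end{equation}
Since $13\theta=\frac12$ and $S,R,V \geq 1$, part (ii) follows once we bound the expectations of $S^{1/2}$, $R^{1/2}$ and $V$ by absolute constants.

\textbf{The moments of $S$ and $R$.}
By \eqref{eq:prob},
$$
\bP(k \geq m)=\frac{a}{a+mu}\cdot\frac{v}{v+mu} \leq \frac{\mu}{\mu+mu},
$$
where the first factor is $1$ if $a=\infty$. That factor gives $\bP(S \geq t) \leq 1/t$.

Suppose that $m$ twists have occurred. By \eqref{eq:prob}, a mover of weight $y$ goes on losing until its weight is at least $t$ with probability at most $y/t$.
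So the probability that the next move ends the block, goes to the left and has $Z \geq t$ is at most $u/\max\{t,\mu+mu\}$.
For a move to the right it is at most
$$
\frac{u}{u+v+mu}\,\min\Big\{1,\frac{v+mu}{t}\Big\} \leq \frac{u}{\max\{t,\mu+mu\}} .
$$
Therefore
$$
\bP(Z \geq t) \leq 2\mu t^{-3/4}\sum_{m \geq 0}\frac{u}{(\mu+mu)^{5/4}} \leq 10\Big(\frac\mu t\Big)^{3/4}.
$$
These tails bound $\bE S^{1/2}$ and $\bE R^{1/2}$.

\textbf{The moment of $V$.}
Given that the heavier edge wins the first comparison of the last move, with weight $y$, that move is a twist with probability $b/(b+y)$. In that case $\mu'/\beta \leq 3y/b$. So final twists contribute at most $3$ to $\bE[\mu'/\beta]$.

Otherwise, condition on everything up to the moment that the last mover has passed its first edge.
Let $y_1,y_2,\dots$ be the weights of this edge and of the next ones in its direction, and let $M_j$ be the weight the mover has after passing $j$ of them.
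It stops there with probability $\frac{M_1}{M_j}\cdot\frac{\beta}{\beta+M_j}$, where $\beta=y_{j+1}$; the case $\beta=\infty$ contributes nothing.
Then $\mu' \leq 2M_1$ if $j=1$, and $\mu' \leq y_j+y_{j-1}$ if $j \geq 2$.
We have $y_1 \leq M_1$ and $y_j/M_j^2 \leq 1/M_{j-1}-1/M_j$ for $j \geq 2$. So the conditional expectation of $\mu'/\beta$ is at most
$$
2+M_1\sum_{j \geq 2}\frac{y_j+y_{j-1}}{M_j^2} \leq 5 .
$$
Hence $\bE V \leq 9$, and (ii) is proved.

\textbf{The case $\mu>L^2$.}
Now the central links exceed $L$, and the last term of $\Psi$ cannot increase.
In stages 1 and 2 the central links contribute nothing. Stage 3 contributes at most $-\log L$, which compensates for the new link in stage 4.
Only three links remain, so $\Psi'-\Psi \leq 3\log L$. Moreover $\Psi' \leq \Psi$, unless $k \geq 1$ and $a<L$, or $\beta<L$.

If $a<L$, then $u \geq \mu-a \geq \mu/2$, so $\bP(k \geq 1) \leq 2L/\mu$.
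Once the lighter edge has passed an edge, or the heavier edge has won, the mover has weight at least $\mu/2$ and at most $d$ comparisons remain in the block.
By \eqref{eq:lose}, $\bP(\beta<L) \leq 2dL/\mu$. Thus
$$
\bE\big[e^{\theta(\Psi'-\Psi)}\big] \leq 1+\frac{2(d+1)L^{1+3\theta}}{\mu} \leq 1+\frac{4dL^{3/2}}{\mu},
$$
which is (iii).
\end{proof}

\end{document}
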